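\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem*{rmk*}{Remark}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\Coass}{Coass}
\DeclareMathOperator{\Hom}{Hom}
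\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Jac}{Jac}

\begin{document}
\title{Testing flatness and injectivity on ideals with few generators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Epstein and Yao characterized flat and injective modules $M$ over a Noetherian ring by torsion-freeness of $I\otimes M$ and (h-)divisibility of $\Hom(I,M)$, as $I$ runs through the prime ideals. For homomorphic images of Gorenstein rings, we show that one may instead test on the ideals with at most $\max\{3,f+1\}$ generators, where $f$ bounds the residue degrees of the normalization. This bound does not involve the dimension, and it is optimal for every $f$. In particular, three generators suffice when the ring is normal, with no finiteness condition on $M$. They also suffice over Gorenstein rings, and for morphisms of varieties over an algebraically closed field. As an application, a Noetherian ring of characteristic $p$ is regular if and only if Frobenius powers commute with the colons $((x,y):z)$.
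\end{abstract}

\maketitle

\section{Introduction}

A module $M$ over a commutative Noetherian ring $R$ is flat when every relation $a_1v_1+\dots+a_nv_n=0$ in $M$ comes from relations among the $a_i$ in $R$. It is injective when every map $(a_1,\dots,a_n)\to M$ extends to $R$. Both conditions involve all values of $n$. Epstein and Yao recast them as follows. Here $Q$ is the total quotient ring of $R$, and a module is \emph{h-divisible} if it is an $R$-quotient of a $Q$-module.

\begin{thm}[{\cite[Theorems 2.2 and 6.2]{EY}}]\label{thm:EY}
Let $M$ be an $R$-module.
\begin{enumerate}
\item $M$ is flat if and only if $M\otimes_RQ$ is flat over $Q$ and $L\otimes_RM$ is torsion-free for all torsion-free $L$.
\item $M$ is injective if and only if $\Hom_R(Q,M)$ is injective over $Q$ and $\Hom_R(L,M)$ is h-divisible for all torsion-free $L$.
\end{enumerate}
In both statements one may restrict $L$ to the prime ideals of $R$.
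\end{thm}

Epstein and Shapiro \cite{ES} later extended the flatness criterion to non-Noetherian rings, testing on all finitely generated ideals. Tests of other kinds use tensor powers \cite{AI}, extensions of prime ideals \cite{HJ}, or cohomology of residue fields \cite{CI}. None of these bounds the number of generators of the test ideals, and the primes in Theorem~\ref{thm:EY} need at least as many generators as their height.

In this paper we find the optimal bound. For $P\in\Spec R$, let $f(P)$ be the supremum of the degrees $[k(P'):k(P)]$, where $P'$ is a prime over $P$ in the normalization of $R/\p$ for some minimal prime $\p\subseteq P$. Put $f(R)=\sup_Pf(P)$, so that $f(R)=1$ if $R$ is normal. Suppose that the local rings of $R$ are homomorphic images of Gorenstein rings. Our main results, Theorems~\ref{thm:flat} and~\ref{thm:inj}, say that \emph{in both parts of Theorem~\ref{thm:EY} it suffices to let $L$ run through the ideals with at most}
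\[
\max\{3,\ f(R)+1\}
\]
\emph{generators}. The bound cannot be lowered for any value of $f(R)$. Without a hypothesis on $R$ there is no such bound, even for two-dimensional unique factorization domains.

The number three has a history. Burch \cite{Bu} and Kohn \cite{Ko} constructed three-generated ideals of arbitrary projective dimension. Together with rigidity of Tor \cite{Li}, this gives our flatness criterion for finite modules over regular local rings. Bruns \cite{Br} explained their examples by factoring free submodules out of a syzygy module until its rank is two, and Section~\ref{sec:rank} adapts his method. It does not suffice at primes of depth at most two, and that is where the residue degrees enter.

The paper is arranged as follows. Section~\ref{sec:short} collects properties of modules in which all short relations are trivial. Section~\ref{sec:rank} carries out the reduction to rank two, which already shows that three generators suffice over Gorenstein rings (Corollary~\ref{cor:gor}).

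Section~\ref{sec:over} proves the key local statement, Theorem~\ref{thm:local}, by passing to a finite birational extension and descending from it. In Section~\ref{sec:flat} we deduce the flatness criteria and show by examples that they are sharp.

Section~\ref{sec:reg} contains an application to regularity in characteristic $p$, which strengthens a theorem of Zhang \cite{Zh}.

The last section treats injectivity. Besides the dual of our flatness criterion, it shows that ``h-divisible'' may be weakened to ``divisible'' in Theorem~\ref{thm:EY}(2) over every Noetherian ring. Epstein and Yao proved this for reduced rings, and discussed the obstacle to the general case in their closing remark.

\section{Short relations}\label{sec:short}

Base rings are commutative and Noetherian, and modules are arbitrary. By \emph{$n$-generated} we mean generated by at most $n$ elements. We write $(-)^\vee=\Hom_R(-,E)$, where $E$ is the minimal injective cogenerator. We will use the standard fact \cite[Proposition 5.3.F]{AF} that
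\begin{equation}\label{eq:flat}
M\text{ is flat}\iff \Tor_i^{R_\p}(k(\p),M_\p)=0\text{ for all }\p\in\Spec R\text{ and all }i\ge1.
\end{equation}
The next notion is well known; see \cite{AC} for generalities.

\begin{defn}
An $R$-module $M$ is \emph{$n$-flat} if $\Tor_1^R(R/I,M)=0$ for every $n$-generated ideal $I$.
\end{defn}

Equivalently, every relation $\sum_{i=1}^na_iv_i=0$ with $a_i\in R$ and $v_i\in M$ is \emph{trivial}: the vector $(v_i)$ is a sum of vectors $(r_1w,\dots,r_nw)$ with $w\in M$, $r_i\in R$ and $\sum a_ir_i=0$. By the sequences $0\to R/(J:_Rz)\to R/J\to R/(J,z)\to0$, it is also equivalent to ask that
\begin{equation}\label{eq:colon}
(JM:_Mz)=(J:_Rz)M\quad\text{for all $z$ and all $(n-1)$-generated $J$.}
\end{equation}
The property localizes. A $1$-flat module is torsion-free, so after clearing denominators we may allow the $a_i$, $z$ and the generators of $J$ to lie in $Q$.

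\begin{lemma}\label{lem:basic}
Let $M$ be an $R$-module and $n\geq 1$.
\begin{enumerate}
\item If $M\otimes Q$ is flat over $Q$, then $M$ is $n$-flat if and only if $I\otimes M$ is torsion-free for every $n$-generated ideal $I$.
\item If $M$ is $n$-flat and $\p\in\Ass R$, then $M/\p M$ is $n$-flat over $R/\p$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1): The kernel of $I\otimes M\to M$ is $\Tor_1^R(R/I,M)$, which is torsion by hypothesis. So it vanishes if $I\otimes M$ is torsion-free. The converse is clear.

(2): Write $\p=\ann c$. If $\sum a_iv_i\in\p M$, then $\sum ca_iv_i=0$. Hence $(v_i)$ is a sum of vectors $(r_iw)$ with $c\sum a_ir_i=0$, that is, with $\sum a_ir_i\in\p$.
\end{proof}

If $R$ is a domain, $R\subseteq R'\subseteq Q$, and $M$ is torsion-free, then $R'M$ denotes the $R'$-submodule of $Q\otimes M$ generated by $M$.

\begin{lemma}\label{lem:transform}
Let $R$ be a domain, and let $W\subseteq\Spec R$ be nonempty and closed under generization. Suppose that $R'=\bigcap_{\p\in W}R_\p$ is module-finite over $R$.
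\begin{enumerate}
\item $\Supp(R'/R)\cap W=\emptyset$ and $\Ass_R(Q/R')\subseteq W$.
\item If $M$ is $n$-flat over $R$, then $R'M$ is $n$-flat over $R'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1): We have $R'_\p=R_\p$ for $\p\in W$. A nonzero element of $Q/R'$ survives in $Q/R_\p$ for some $\p\in W$, so its annihilator lies in $\p$.

(2): Let $\sum_{i=1}^n a_iv_i=0$ with $a_i\in R'$ and $v_i\in R'M$. We may discard the terms with $a_i=0$. By (1), the conductor $\fc=(R:R')$ lies in no member of $\Ass_R(R'/bR')$ for $0\ne b\in R'$. So we can successively choose nonzero $t_1,\dots,t_n\in\fc$ with $t_i$ regular modulo $a_1\cdots a_nt_1\cdots t_{i-1}R'$. For nonzero elements of a domain, the relation ``$a$ is regular modulo $b$'' is symmetric. Thus $a_i\prod_{l\ne i}t_l$ is regular modulo $t_iR'$.

Now $\sum(a_i/t_i)(t_iv_i)=0$ is a relation in $M$. Hence $(t_iv_i)$ is a sum of vectors $(r_iw)$ with $\sum a_ir_i/t_i=0$. The last equation gives $r_ia_i\prod_{l\ne i}t_l\in t_iR'$, so $r_i/t_i\in R'$. Dividing the $i$th coordinate by $t_i$ shows that the original relation is trivial over $R'$.
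\end{proof}

\section{Reduction to rank two}\label{sec:rank}

We start with a standard general position lemma (compare \cite{EE,Br}), and include its proof for completeness.

\begin{lemma}\label{lem:general}
Let $\cE$ be a vector bundle of rank greater than $t$ on an open set $W\subseteq\Spec R$, and let $\Lambda\subseteq\Gamma(W,\cE)$ be an $R$-submodule generating $\cE$. Then some $s\in\Lambda$ is nonzero in $\cE\otimes k(\p)$ for every $\p\in W$ with $\depth R_\p\le t$.
\end{lemma}

\begin{proof}
For a list $s_1,\dots,s_N$ in $\Lambda$, let $\rho(\p)$ be the dimension of its span in $\cE\otimes k(\p)$. Call the list admissible if $\rho(\p)\ge\min\{N,t+1-\depth R_\p\}$ for all $\p\in W$. A list generating $\cE$ is admissible, so it suffices to shorten any admissible list with $N\ge2$.

Call $\p$ critical if $\rho(\p)=t+1-\depth R_\p<N$. For $j<N$, the closed set $\{\rho\le j\}$ consists of primes of depth at least $t+1-j$. On an affine open subset, the critical primes with $\rho=j$ are therefore associated to one regular sequence of length $t+1-j$. So there are finitely many critical primes $\p_1,\p_2,\dots$. Number them so that $\p_h\not\subseteq\p_l$ for $h<l$, and treat them in order.

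If at $\p_l$ the span of $s_1,\dots,s_{N-1}$ misses $s_N$, then one of these sections, say $s_i$, depends on the others there, because $\rho(\p_l)<N$. Replace $s_i$ by $s_i+rs_N$ with $r\in\bigcap_{h<l}\p_h\setminus\p_l$. This changes neither $\rho$ nor the values at the earlier primes. At the end, deleting $s_N$ preserves $\rho$ at the critical primes and lowers it by at most one elsewhere. So the shorter list is admissible.
\end{proof}

\begin{prop}\label{pr:rank}
Let $(R,\m,k)$ be local of positive depth, and let $M$ be $3$-flat. Assume one of the following:
\begin{enumerate}[label=(\roman*)]
\item $\depth R\ge2$ and $H^2_\m(R)$ has finite length.
\item $M=\m M$.
\end{enumerate}
Then $\Tor_i^R(k,M)=0$ for all $i\ge1$.
\end{prop}

\begin{proof}
Let $U$ be the punctured spectrum. Call an open set $W\subseteq U$ \emph{$t$-large} if it contains every $\p\in U$ with $\depth R_\p\le t$. Every $1$-large $W$ contains a $1$-large set $V=D(x)\cup D(y)$ with $x,y$ nonzerodivisors. Indeed, choose both in the ideal of the complement of $W$, with $y$ outside the nonmaximal associated primes of $R/xR$.

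\smallskip\noindent\textbf{Claim 1:} $\Gamma(W,\widetilde M)=M$ for $1$-large $W$.

Since $M$ is torsion-free, we may take $W=V$. If $v/x^j=w/y^j$ with $v,w\in M$, then $v\in(x^j:_Ry^j)M$ by \eqref{eq:colon}. The module $(x^j:_Ry^j)/(x^j)$ has finite length, and it vanishes in case (i). In both cases it follows that $v\in x^jM$, proving the claim.

\smallskip
Call a vector bundle $\cE$ on a $1$-large $W$ \emph{good} if $\Gamma(W,\cE)\otimes M\to\Gamma(W,\cE\otimes M)$ is surjective. Restriction to a smaller $1$-large set is bijective on sections of $\cE$ and injective on sections of $\cE\otimes M$. Hence $\cE$ is good if such a restriction is good.

\smallskip\noindent\textbf{Claim 2:} On a $2$-large $W$, every bundle $\cE$ of constant rank $r$ with trivial determinant is good.

For $r\le1$ use Claim 1. Let $r=2$. By Lemma~\ref{lem:general}, on a $1$-large set $V=D(x)\cup D(y)$ there is an exact sequence $0\to\cO\to\cE\to\cO\to0$. Represent its class in $H^1(V,\cO)=R_{xy}/(R_x+R_y)$ by $z\in R_{xy}$. There is an exact sequence
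\[
0\to M\to\Gamma(V,\cE\otimes M)\to M\xrightarrow{\,z\,}M_{xy}/(M_x+M_y).
\]
If a section $\sigma$ maps to $v\in M$, then $zv\in JM$ with $J=Rx^{-j}+Ry^{-j}$ for some $j$. By \eqref{eq:colon}, $v\in(J:_Rz)M$, and the elements of $(J:_Rz)$ lift to sections of $\cE$. So modulo the image of $\Gamma(V,\cE)\otimes M$, the section $\sigma$ lies in the left-hand copy of $M$. That copy is itself contained in the image, so $\cE$ is good.

Now let $r\ge3$. Put $\fb=\ann H^2_\m(R)$ in case (i) and $\fb=R$ in case (ii). Then $\fb\Gamma(W,\cE)$ generates $\cE$. By Lemma~\ref{lem:general}, after shrinking $W$ to another $2$-large set there is an exact sequence of bundles
\[
0\to\cO\xrightarrow{\,s\,}\cE\to\cG\to0,\qquad s=\sum_{l=1}^ab_ls_l,\quad b_l\in\fb,\ s_l\in\Gamma(W,\cE).
\]
By induction $\cG$ is good. The primes in $U\setminus W$ have depth at least three, so $H^1(W,\cO)=H^1(U,\cO)=H^2_\m(R)$. Push out along $(b_l):\cO\to\cO^a$ to obtain
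\[
0\to\cO^a\to\cP\to\cG\to0.
\]
The cokernel of $\Gamma(W,\cP)\to\Gamma(W,\cG)$ vanishes in case (i) and is $\m$-power torsion in case (ii). Either way, $\Gamma(W,\cP)\otimes M\to\Gamma(W,\cG)\otimes M$ is surjective. Since $\cO^a$ and $\cG$ are good, it follows that $\cP$ is good. Finally, $(s_l):\cO^a\to\cE$ and the identity of $\cE$ define a retraction of $\cP$ onto $\cE$. Thus $\cE$ is good, proving the claim.

\smallskip
Let $F_\bullet$ be the minimal free resolution of $k$, let $i\ge1$, and put $Z=\ker(F_i\to F_{i-1})$. On $U$ the complex $F_\bullet$ is locally split exact. Hence $\cZ=\widetilde Z|_U$ is a bundle with trivial determinant, and every cycle in $F_i\otimes M$ is a section of $\cZ\otimes M$. By Claim 2, every cycle comes from $\Gamma(U,\cZ)\otimes M$. The module $\Gamma(U,\cZ)/Z$ is $\m$-power torsion, and it vanishes in case (i). So in both cases every cycle comes from $Z\otimes M$, and is a boundary.
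\end{proof}

\begin{cor}\label{cor:gor}
Suppose that $R_\p$ is Gorenstein whenever $\depth R_\p\le2$. Then every $3$-flat $R$-module is flat.
\end{cor}

\begin{proof}
By \eqref{eq:flat} we may assume that $(R,\m,k)$ is local, and need only show that $\Tor_i^R(k,M)=0$ for $i\ge1$. If $\depth R\ge3$, apply Proposition~\ref{pr:rank}.

Otherwise, let $J$ be generated by a maximal regular sequence, and let $z$ generate the socle of the Artinian Gorenstein ring $R/J$. By \eqref{eq:colon}, the sequence is weakly $M$-regular and $(JM:_Mz)=\m M$. Hence a minimal free cover of $M/JM$ over $R/J$ is injective on its socle, and $M/JM$ is free. Thus $\Tor_i^R(k,M)=\Tor_i^{R/J}(k,M/JM)=0$.
\end{proof}

\section{Finite birational extensions}\label{sec:over}

Throughout this section, $(R,\m,k)$ is a local domain of dimension $d\ge1$ which is a homomorphic image of a Gorenstein ring, and $f$ is an integer with $f\ge f(\m)$. Such a ring is catenary. It has a canonical module $\omega$, which we take to be an ideal; since $\omega$ satisfies $(S_2)$, we have $\omega=\bigcap_{\hgt\p=1}\omega_\p$. See \cite{BS} for canonical modules and local duality. Colons without a subscript are taken in $Q$. Our goal is the following.

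\begin{thm}\label{thm:local}
Let $M$ be an $R$-module satisfying one of the following:
\begin{enumerate}[label=(\Alph*)]
\item $M$ is $(f+2)$-flat.
\item $M$ is $\max\{3,f+1\}$-flat, and $M_\p$ is flat for all $\p\ne\m$.
\end{enumerate}
Then $\Tor_i^R(k,M)=0$ for all $i\ge1$.
\end{thm}

Say that $M$ is \emph{formally free} if $M/\m^jM$ is free over $R/\m^j$ for all $j$. Over a semilocal ring we require this at each maximal ideal. An \emph{overring} will mean a module-finite extension $R\subseteq R'\subseteq Q$. Given one, put $\fc=(R:R')$ and $M'=R'M$. For a maximal ideal $\n$ of $R'$, the field $K=R'/\n$ has degree at most $f$ over $k$, and there is a natural surjection
\[
\pi_\n:K\otimes_k(M/\m M)\to M'/\n M'.
\]

\begin{lemma}\label{lem:socle}
Let $M$ be $n$-flat, and let $R'$, $\n$, $K$ be as above. Let $J\subseteq Q$ be a $g$-generated $R$-module and $J'\subseteq J$ an $R'$-module. Let $z\in Q$ satisfy $\n z\subseteq J'$ and $R'z\not\subseteq J$. Consider the map
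\[
\theta:K\otimes_k(M/\m M)\to(Q\otimes M)/J'M,\qquad \bar b\otimes\bar v\mapsto zbv,
\]
which factors through $\pi_\n$.
\begin{enumerate}
\item If $n>g$, then $\theta(1\otimes\bar v)\ne0$ for all $v\notin\m M$.
\item If $n\ge g+\dim_k\big((R'z+J)/J\big)$, then $\theta$ is injective. This applies when $n\ge g+f$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose $\theta$ kills $\sum_{i=1}^s\bar b_i\otimes\bar v_i$, where the $\bar v_i$ are linearly independent, $\bar b_1\ne0$, and $s=1$ in case (1). The kernel of $\theta$ is a $K$-subspace, so after scaling we may assume $zb_1\notin J$. In either case $L=J+\sum Rzb_i$ is $n$-generated, whence $\Tor_1^R(Q/L,M)=0$. So $(L/J)\otimes M\to(Q/J)\otimes M$ is injective. But this map kills $\sum zb_i\otimes v_i$, which is nonzero because $L/J$ is a $k$-vector space and $zb_1\notin J$.
\end{proof}

The next lemma descends formal freeness from an overring.

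\begin{lemma}\label{lem:descent}
Let $M$ satisfy (A) or (B), and let $R'$ be an overring over which $M'$ is formally free. Assume one of the following:
\begin{enumerate}[label=(\roman*)]
\item $R'/R$ has finite length.
\item $\depth R\ge2$, $\depth_RR'\ge2$ and $\dim R'/R\le1$.
\end{enumerate}
Then $M$ is formally free.
\end{lemma}

\begin{proof}
We may assume $R'\ne R$, so that $\fc\subseteq\m$. It suffices to show that every $\pi_\n$ is injective. To see this, choose a map $F\to M$ from a free module which is bijective modulo $\m$. Then $R'\otimes F\to M'$ is bijective modulo each $\n$. By formal freeness it is bijective modulo each $\n^j$, and hence modulo $\m^jR'$. So $F\to M$ is injective, and thus bijective, modulo $R\cap\m^jR'$. By Artin--Rees these ideals are cofinal with the powers of $\m$.

In case (i), choose $z\in R'\setminus\fc$ with $\n z\subseteq\fc$, and apply Lemma~\ref{lem:socle}(2) with $J=R$ and $J'=\fc$.

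In case (ii), choose $0\ne x\in\fc$. Then choose $y\in\m$ regular on $R'/xR'$ such that $\fc+yR$ is $\m$-primary. Put
\[
J=Rx+Ry,\qquad J'=(J:R'),\qquad \fd=(J':_{R'}x).
\]
The ideal $\fd$ of $R'$ contains $\fc$ and $y$. Since $y$ is regular modulo $xR'$, we also have $\fd\subseteq R+yR'$. If $\fd\not\subseteq\m+yR'$, then $\fd$ contains a unit and $R'=R+yR'$, contrary to Nakayama's lemma. So $\fd\subseteq\n$. As $R'/\fd$ is Artinian, there is $u\in R'\setminus\fd$ with $\n u\subseteq\fd$, and Lemma~\ref{lem:socle} applies to $z=xu$. Under (A) it shows that $\pi_\n$ is injective. Under (B) it shows that
\begin{equation}\label{eq:rankone}
M/\m M\to M'/\n M'\text{ is injective for every }\n.
\end{equation}

From now on assume (B). Write $\widehat{R'}=\prod_\n S_\n$, where $S_\n$ is the completion of $R'$ at $\n$. We need two observations.

First, the kernel of $R'\otimes M\to M'$ is $\m$-power torsion, because $M$ is flat on the punctured spectrum. Hence every $R$-linear map from $M$ to an $R'$-module without $\m$-power torsion extends $R'$-linearly to $M'$.

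Second, suppose $(e_i)$ is a family in $M$ giving a basis of $M'/\n M'$. It gives a basis modulo each $\n^j$, so there are $R'$-linear coordinate maps $M'\to S_\n$, the $i$th of which sends $e_l$ to $\delta_{il}$.

\smallskip\noindent\textbf{Claim 1:} Whether $v_1,\dots,v_s\in M$ are linearly independent in $M'/\n M'$ does not depend on $\n$.

The punctured spectrum of $\widehat R$ is connected, because $\depth\widehat R\ge2$ \cite{Ha}. It is covered by the closed images of the $\Spec S_\n$, each of which meets it. So it suffices to compare $\n$ and $\n'$ when some nonmaximal prime $P$ of $\widehat R$ lies under primes of both $S_\n$ and $S_{\n'}$. In that case both rings admit local $\widehat R$-algebra maps to one module-finite extension domain $V$ of $\widehat R/P$. Let $\kappa$ be the residue field of $V$. By the two observations, the $v_i$ are independent in $M'/\n M'$ if and only if the vectors $(\varphi(v_1),\dots,\varphi(v_s))$, for $\varphi\in\Hom_R(M,V)$, span $\kappa^s$. This condition is the same for $\n'$, proving the claim.

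\smallskip
Since $M$ spans each $M'/\n M'$, we can now choose a family $(e_i)$ in $M$ which gives a basis of all of them.

\smallskip\noindent\textbf{Claim 2:} Let $Y$ be a finite $\widehat R$-module without $\m$-power torsion. An $R$-linear map $M\to Y$ which kills every $e_i$ is zero.

Let $P$ be maximal in $\Ass Y$. Then $Y_1=(0:_YP)$ is torsion-free over $\widehat R/P$, and $Y/Y_1$ embeds in a finite direct sum of copies of $Y$. By Noetherian induction we reduce to $Y=Y_1$, then to $Y=\widehat R/P$, and then to $Y=S_\n/P'$ with $P'$ lying over $P$. Now the map extends to $M'$. Since $M'=\sum R'e_i+\n^jM'$ for all $j$, its image lies in $\bigcap_j\n^jY=0$. This proves the claim.

\smallskip
The coordinate maps combine to maps $\lambda_i:M\to\widehat{R'}$ with $\lambda_i(e_l)=\delta_{il}$. The module $\widehat{R'}/\widehat R$ has no $\m$-power torsion, as $\depth R\ge2$. So Claim 2 gives $\lambda_i(M)\subseteq\widehat R$. Hence the image of $M$ in $M'/\n M'$ is the $k$-span of the $e_i$. By \eqref{eq:rankone} the $e_i$ form a basis of $M/\m M$, and $\pi_\n$ is bijective.
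\end{proof}

In low dimension, the canonical module supplies a suitable overring.

\begin{lemma}\label{lem:low}
Suppose that $R$ is Cohen--Macaulay, $d\le2$, and $M$ is $\max\{3,f+1\}$-flat. Then $M'$ is formally free over some overring $R'$ with $\depth_RR'=d$.
\end{lemma}

\begin{proof}
We first construct an overring $R'$ of depth $d$ with the following property.

\smallskip\noindent\textbf{Claim 1:} Given a maximal ideal $\n$ of $R'$ and $j\ge1$, there are a $d$-generated $R$-module $J\subseteq Q$ and an $R'$-submodule $N\cong(R'/\n^j)^\vee$ of $Q/\fc J$ whose socle is generated by the class of an element $z$ with $R'z\not\subseteq J$.

Suppose $d=1$. The normalization of $R$ is a semilocal principal ideal domain, so $\omega R'$ is principal for some overring $R'$. Then $\fc=(\omega:\omega R')\cong(\omega:R')$, and local duality gives $Q/\fc=H^1_\m(\fc)\cong R'^\vee$. Take $J=R$, and note that $z\notin\fc$ means $R'z\not\subseteq R$.

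Suppose $d=2$, and let $\p$ range over the primes of height one. Each $k(\p)$ is infinite, so some $g_\p\in\omega_\p$ generates the extension of $\omega$ to the normalization of $R_\p$. Take $g_\p=1$ for the primes not containing $\omega$, which are all but finitely many. Put
\[
G=\bigcap_\p g_\p^{-1}\omega_\p,\qquad R'=\bigcap_\p R_\p[g_\p^{-1}\omega_\p],\qquad D=(\omega:G),\qquad\omega'=(\omega:R').
\]
Since $R=\bigcap R_\p$, we have $R\subseteq G\subseteq R'\subseteq c^{-1}R$ for some $c\ne0$. Thus $G$ and $R'$ are finite modules of depth two, whose localizations are the terms of the intersections. In particular $D_\p=g_\p R_\p$.

Choose $0\ne x\in\m^j(R:D)$. Then choose $0\ne y\in\m^j(R:D)$ generating $D_\p^{-1}$ at the finitely many $\p$ where $x$ does not. For $J=Rx+Ry$ we get $J_\p=D_\p^{-1}$ for all $\p$. Hence $(R:J)=D$ and $(\fc:J)=(D:R')=\omega'$. So $\delta\mapsto(y\delta,-x\delta)$ gives exact sequences
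\[
0\to\omega'\to\fc\oplus\fc\to\fc J\to0\qquad\text{and}\qquad0\to D\to R\oplus R\to J\to0,
\]
the first contained in the second. Both $\fc$ and $R$ have depth two. Local duality therefore gives compatible injections
\[
H^0_\m(Q/\fc J)=H^1_\m(\fc J)\hookrightarrow H^2_\m(\omega')=R'^\vee,\qquad H^0_\m(Q/J)\hookrightarrow H^2_\m(D)=G^\vee.
\]
The image of the first is the kernel of $H^2_\m(\omega')\to H^2_\m(\fc)^2$. Since $(R:D)\omega'\subseteq\fc$ and $x,y\in\m^j(R:D)$, this kernel contains every element killed by $\m^j$. In particular it contains $N=(R'/\n^j)^\vee$. The restriction map $R'^\vee\to G^\vee$ is nonzero on the socle $K^\vee$ of $N$, because $1\in G$. This proves the claim.

\smallskip\noindent\textbf{Claim 2:} For $J'=\fc J$, the map $\theta$ of Lemma~\ref{lem:socle} has the same kernel as $\pi_\n$.

By Lemma~\ref{lem:socle}(2), $\theta$ is injective unless
\[
d=2\qquad\text{and}\qquad\dim_k\big((R'z+J)/J\big)=[K:k]=f\ge2.
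\]
Assume we are in this case, so that $(J:_{R'}z)=\n$. Let $\Sigma$ be the finite set of height one primes with $zR_\p\ne J_\p$. Replace $y$ by $y+ax$, where $a\in R$ lies in exactly those $\p\in\Sigma$ at which $y$ generates $J_\p$ (take $a=0$ if $\Sigma=\emptyset$). Then $yR_\p=J_\p$ for all $\p\in\Sigma$. So there is a nonzero $t\in(yR:_Rx)$ lying in no member of $\Sigma$.

Let $b_1=1,b_2,\dots,b_f\in R'$ lift a $k$-basis of $K$. Suppose $\theta$ kills $\sum\bar b_i\otimes\bar v_i$, and put $v=\sum b_iv_i$. Then $zv=xw_1+yw_2$ with $w_1,w_2\in\fc M$. This is a relation with $f+2$ terms in $M$, and we shorten it. Define elements of $M$ by
\[
u_0=(tx/y)v_2+w_2,\qquad u_1=tv_1+b_2w_1,\qquad u_2=tv_2-w_1,\qquad u_i=tv_i\ \ (i\ge3).
\]
Then $\sum_{i=1}^fb_iu_i=tv$, and
\[
\frac zt\sum_{i=1}^fb_iu_i+xu_2-yu_0=0.
\]
This relation on $u_0,\dots,u_f$ is trivial, because $M$ is $(f+1)$-flat. Hence $v$ is a sum of elements $\ell w$ with $w\in M$, where
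\[
\ell=t^{-1}\sum_{i=1}^f b_ir_i,\qquad r_0,\dots,r_f\in R,\qquad z\ell=yr_0-xr_2\in J.
\]
For $\p\in\Sigma$ we have $\ell\in R'_\p$, since $t\notin\p$. For the other primes of height one, $\ell\in z^{-1}J_\p=R_\p$. So $\ell\in R'$, and then $\ell\in(J:_{R'}z)=\n$. Thus $v\in\n M'$, proving the claim.

\smallskip
The map $\theta$ factors through $K\otimes_{R'}M'\to N\otimes_{R'}M'$, which is therefore injective. Let $F\to M'/\n^jM'$ be a minimal free cover over $R'/\n^j$. Then $N\otimes F\to N\otimes M'$ is injective on the socle, and hence injective. So the coordinates of any element in the kernel of the cover annihilate $N$. As $N$ is faithful over $R'/\n^j$, the cover is an isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
We first show that $M$ is formally free. For $d=1$, use Lemmas~\ref{lem:low} and~\ref{lem:descent}(i). So let $d\ge2$. The ring $\bigcap_{\hgt\p=1}R_\p$ lies in $(\omega:\omega)$, and so it is module-finite over $R$.

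Suppose $\depth R\ge2$. For $d=2$, use Lemmas~\ref{lem:low} and~\ref{lem:descent}(ii). For $d\ge3$, let $W=\{\p\mid\dim R/\p\ge2\}$. This set contains the primes of height one, so $R'=\bigcap_{\p\in W}R_\p$ is an overring. By Lemma~\ref{lem:transform}, $M'$ is $3$-flat over $R'$, $\dim R'/R\le1$, and $\depth_{R_\p}R'_\p\ge2$ for $\p\notin W$. Consequently
\[
\depth_{R_\p}R'_\p+\dim R/\p\ge3\qquad\text{for all }\p\ne\m.
\]
By local duality, this implies that $H^2_\m(R')$ has finite length. Proposition~\ref{pr:rank}(i) now gives $\Tor_1^{R'}(R'/\n,M')=0$ for each maximal ideal $\n$. Its quotient $\Tor_1^{R'/\n^j}(R'/\n,M'/\n^jM')$ vanishes too, so $M'$ is formally free. By Lemma~\ref{lem:descent}(ii), so is $M$.

For arbitrary depth, take the overring $R'=\bigcap_{\p\ne\m}R_\p$. By Lemma~\ref{lem:transform}, $R'/R$ has finite length, each $R'_\n$ has depth at least two, and $M'_\n$ satisfies (A) or (B) over $R'_\n$ with the same $f$. Thus $M'$ is formally free by the previous paragraph, and Lemma~\ref{lem:descent}(i) applies.

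Now choose a map $F\to M$ from a free module which is bijective modulo every $\m^j$. For each finite module $L$, the kernel of $L\otimes F\to L\otimes M$ lies in $\bigcap_j\m^j(L\otimes F)=0$. So $F$ is a pure submodule of $M$, and $C=M/F$ satisfies $\Tor_i^R(L,C)\cong\Tor_i^R(L,M)$ for $i\ge1$. In particular $C$ is $3$-flat. Since $C=\m C$, Proposition~\ref{pr:rank}(ii) finishes the proof.
\end{proof}

\section{Flatness criteria}\label{sec:flat}

To pass from domains to general rings, we use the fact that flatness of arbitrary modules descends along finite injective maps of Noetherian rings (\cite{Fe}; see also \cite[II.1.2]{RG}). Recall also that $M$ is flat (resp.\ injective) if and only if $M^\vee$ is injective (resp.\ flat), and that $\Ext^i_R(L,M)^\vee\cong\Tor_i^R(L,M^\vee)$ for finite $L$ \cite[Proposition 4.5]{EY}.

\begin{lemma}\label{lem:nil}
Let $M$ be an $R$-module, and let $\p$ range over the minimal primes of $R$.
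\begin{enumerate}
\item If $\Hom_R(Q,M)$ is injective over $Q$ and each $(0:_M\p)$ is injective over $R/\p$, then $M$ is injective.
\item If $M\otimes Q$ is flat over $Q$ and each $M/\p M$ is flat over $R/\p$, then $M$ is flat.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (2) is part (1) for $M^\vee$. To prove (1), let $\fa$ be the nilradical. Each $M^\vee/\p M^\vee=(0:_M\p)^\vee$ is flat over $R/\p$. By descent along $R/\fa\to\prod R/\p$, the module $M^\vee/\fa M^\vee$ is flat over $R/\fa$. So $(0:_M\fa)$ is injective over $R/\fa$.

Let $H$ be the injective hull of $M$. Then $(0:_H\fa)$ is an essential extension of $(0:_M\fa)$, so the two are equal. Thus $\Hom_R(Q,M)$ contains every element of $\Hom_R(Q,H)$ killed by $\fa$, and is therefore an essential $Q$-submodule. Being injective, it equals $\Hom_R(Q,H)$. Evaluation at $1$ maps the latter onto $H$, so $M=H$.
\end{proof}

\begin{thm}\label{thm:flat}
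Let $R$ be a Noetherian ring whose local rings are homomorphic images of Gorenstein rings, and let $n\ge\max\{3,f(R)+1\}$ be an integer. For any $R$-module $M$, the following are equivalent:
\begin{enumerate}[label=(\alph*)]
\item $M$ is flat.
\item $M\otimes Q$ is flat over $Q$, and $\Ass(I\otimes M)\subseteq\Ass I$ for every $n$-generated ideal $I$.
\item $M\otimes Q$ is flat over $Q$, and $I\otimes M$ is torsion-free for every $n$-generated ideal $I$.
\item $M\otimes Q$ is flat over $Q$, and $\Tor_1^R(R/I,M)$ is torsion-free for every $n$-generated ideal $I$.
\end{enumerate}
If $M$ is finite over a Noetherian $R$-algebra $S$, and $\m$ is a maximal ideal of $R$ with $\m S\subseteq\Jac(S)$, then the equivalence also holds for every integer $n\ge f(\m)+2$.
\end{thm}

\begin{proof}
The implication (a) $\implies$ (b) is part of \cite[Theorem 2.2]{EY}, and (b) $\implies$ (c) $\implies$ (d) are clear.

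(d) $\implies$ (a): The modules $\Tor_1^R(R/I,M)$ in (d) are torsion as well as torsion-free, so $M$ is $n$-flat. By Lemmas~\ref{lem:basic}(2) and~\ref{lem:nil}(2) we may assume that $R$ is a domain. (In the last assertion, $M/\p M=0$ for the minimal primes $\p\not\subseteq\m$.) Theorem~\ref{thm:local}(B) and \eqref{eq:flat} then show that $M_P$ is flat for every prime $P$, by induction on its height.

For the last assertion, Theorem~\ref{thm:local}(A) gives $\Tor_1^R(R/\m,M)=0$. So $M$ is flat by the local flatness criterion \cite[Theorem 1.1]{EY}.
\end{proof}

For reduced rings the condition on $M\otimes Q$ is automatic, and we obtain the following.

\begin{cor}\label{cor:three}
Assume one of the following:
\begin{enumerate}[label=(\roman*)]
\item $R$ is a normal homomorphic image of a Gorenstein ring, and $M$ is any $R$-module.
\item $R$ is reduced and finitely generated over an algebraically closed field, and $M$ is finite over a finitely generated $R$-algebra $S$.
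\end{enumerate}
Then $M$ is flat if and only if $(a,b,c)\otimes_RM$ is torsion-free for all $a,b,c\in R$.
\end{cor}

\begin{proof}
In case (i), $f(R)=1$. In case (ii), each maximal ideal $\n$ of $S$ contracts to a maximal ideal $\m$ with algebraically closed residue field, so $f(\m)=1$. Apply the last assertion of Theorem~\ref{thm:flat} to $M_\n$.
\end{proof}

The next two examples show that $\max\{3,f(R)+1\}$ is optimal for every value of $f(R)$.

\begin{example}\label{ex:two}
Let $R=k[\![X,Y,Z]\!]$, and let $M$ be the second syzygy of $k$, which is not free. If $I$ is two-generated, then $R/I$ has projective dimension at most two, so $\Tor_1^R(R/I,M)=\Tor_3^R(R/I,k)=0$. Thus $M$ is $2$-flat.
\end{example}

\begin{example}\label{ex:f}
Let $K/k$ be a field extension of degree $f$, and put $V=K[\![t]\!]$ and $R=k+t^2V$. Then $R$ is a complete local domain with $\m=t^2V$ and $f(R)=f$. Let $a_1,\dots,a_r$ generate $V$ as an $R$-module, and put $M=R^r/\m(a_1,\dots,a_r)$. This module is not free. For any ideal $I$,
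\[
\Tor_1^R(R/I,M)\cong\{\lambda\in\m\mid\lambda V\subseteq I\}/\m I.
\]
Suppose this is nonzero, and write $IV=t^jV$. Then $\m I=t^{j+2}V$, so $I$ contains $t^{j+1}V$ as well as an element of order $j$. Hence $\dim_kI/\m I\ge f+1$. Thus $M$ is $f$-flat.
\end{example}

The assumption on the local rings of $R$ cannot be dropped either.

\begin{example}
Keep $V$ and the $a_i$ from Example~\ref{ex:f}, with $k=\mathbb Q$. Put
\[
\fa=t^2V[\![y]\!],\qquad T=k[\![y]\!]+\fa,\qquad M=T^r/\fa(a_1,\dots,a_r).
\]
Then $M$ is not free over $T$. As before, $\Tor_1^T(T/I,M)$ is a $K[\![y]\!]$-module contained in $I/\fa I$. If it is nonzero, it needs at least $f$ generators over the principal ideal domain $k[\![y]\!]=T/\fa$, and then $I$ needs at least $f$ generators. So $M$ is $(f-1)$-flat over $T$.

The ring $T$ is a complete local $\mathbb Q$-algebra of depth two. By Heitmann's theorem \cite{He}, it is the completion of a local unique factorization domain $R$. By flat base change, $M$ is $(f-1)$-flat over $R$ and $\Tor_1^R(k,M)\ne0$. Here $f(R)=1$, while $f$ is arbitrary.
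\end{example}

\begin{rmk*}
The bound $f(\m)+2$ in the last assertion of Theorem~\ref{thm:flat} is optimal when $f(\m)=1$, by Example~\ref{ex:two}. Otherwise it is within one of optimal, by Example~\ref{ex:f}; we do not know whether $f(\m)+1$ suffices there.
\end{rmk*}

\section{Regularity in prime characteristic}\label{sec:reg}

Let $R$ have prime characteristic $p$. Write ${}^eR$ for $R$ viewed as a module through the $e$th Frobenius map, and $F^e$ for the Frobenius functor. Kunz \cite{Ku} proved that, for any $e>0$, the ring $R$ is regular if and only if ${}^eR$ is flat. For reduced rings, Epstein and Yao \cite[Theorem 3.10]{EY} characterized regularity by torsion-freeness of $F^e(P)$ for all primes $P$. Zhang \cite{Zh} showed that $R$ is regular if Frobenius powers commute with the colons $((x_1,\dots,x_i):z)$ for all $i$. We show that $i=2$ is enough, with no hypothesis on $R$. The case $i=1$ is not enough, as it holds in every unique factorization domain. In this section colons are taken in the ring.

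\begin{thm}
Let $R$ be a Noetherian ring of prime characteristic $p$, and fix $q=p^e>1$. The following are equivalent:
\begin{enumerate}[label=(\alph*)]
\item $R$ is regular.
\item $((x,y):z)^{[q]}=((x^q,y^q):z^q)$ for all $x,y,z\in R$.
\end{enumerate}
If $R$ is reduced, they are also equivalent to:
\begin{enumerate}
\item[(c)] $F^e(I)$ is torsion-free for every three-generated ideal $I$.
\end{enumerate}
\end{thm}

\begin{proof}
By \eqref{eq:colon}, condition (b) says that ${}^eR$ is $3$-flat. For reduced $R$, so does (c), by Lemma~\ref{lem:basic}(1). In view of Kunz's theorem and Corollary~\ref{cor:gor}, it remains to show that a local ring $(R,\m)$ of depth $t\le2$ satisfying (b) is Gorenstein. By iteration, (b) holds for every power $q'$ of $q$.

Let $J$ be generated by a maximal regular sequence, and choose $z$ with $(J:z)=\m$. Then $R/\m^{[q']}$ embeds in $R/J^{[q']}$, which is filtered by $q'^{\,t}$ copies of $R/J$. So its length is $O(q'^{\,t})$, and $\dim R=t$. If $t=0$, then (b) with $x=y=0$ shows that $R$ is reduced, hence a field.

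Put $A=R$ if $t=1$ and $A=\widehat R$ if $t=2$. We claim that
\begin{equation}\label{eq:C1}
(x:z)^{[q']}=(x^{q'}:z^{q'})\qquad\text{for all $z\in A$ and all nonzerodivisors $x\in A$.}
\end{equation}
Only the case $t=2$, with $x$ a nonunit, needs proof. Extend $x$ to a system of parameters $x,y$. The ideals $(x,y^j)$ are extended from two-generated $\m$-primary ideals of $R$, so (b) holds for them. By Artin--Rees, $((x,y^j):z)\subseteq(x:z)+(y^{j-h})$ for a fixed $h$. Letting $j$ grow and using Krull's intersection theorem gives \eqref{eq:C1}.

If $z/x$ is integral over $A$, then one nonzerodivisor lies in every $(x^{q'}:z^{q'})$, and \eqref{eq:C1} forces $(x:z)=A$. So $A$ is integrally closed in its total quotient ring. Being local of positive depth, it is a normal domain. This settles $t=1$.

Let $t=2$. Every divisorial fractional ideal $D$ of $A$ is isomorphic to some $(x:z)$. By \eqref{eq:C1}, $D^{[q']}$ is divisorial, and hence it equals $D^{q'}$. Applying this to $D$ and $D^{-1}$ shows that $\fa=DD^{-1}$ satisfies $\fa^{q'}=\fa^{[q']}$. So the number of generators of $\fa^{q'}$ is bounded, which is impossible for an ideal of height two. Thus $\fa=A$, and $D$ is principal. In particular the canonical module of $A$ is free, and $R$ is Gorenstein.
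\end{proof}

\section{Injectivity criteria}\label{sec:inj}

We first extend the criteria of \cite[Theorem 6.3]{EY} involving divisibility and coassociated primes to rings that need not be reduced. The conditions make no use of the duality functor, which was the difficulty raised at the end of \cite{EY}.

\begin{thm}\label{thm:div}
Let $R$ be any Noetherian ring and $M$ an $R$-module. The following are equivalent:
\begin{enumerate}[label=(\alph*)]
\item $M$ is injective.
\item $\Hom_R(Q,M)$ is injective over $Q$, and $\Coass\Hom_R(L,M)\subseteq\Ass L$ for every finite module $L$.
\item $\Hom_R(Q,M)$ is injective over $Q$, and $\Hom_R(P,M)$ is divisible for every prime $P$.
\item $\Hom_R(Q,M)$ is injective over $Q$, and $\Ext^1_R(R/P,M)$ is divisible for every prime $P$.
\end{enumerate}
\end{thm}

\begin{proof}
The implications (a) $\implies$ (b) $\implies$ (c) follow from Theorem~\ref{thm:EY}(2) and \cite[Theorem 5.3 and Proposition 5.2(3)]{EY}. Also (c) $\implies$ (d), since $\Ext^1_R(R/P,M)$ is a quotient of $\Hom_R(P,M)$.

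(d) $\implies$ (a): If $P$ contains a nonzerodivisor, that element kills the divisible module $\Ext^1_R(R/P,M)$, which is therefore zero. Let $L$ be torsion-free. By Zorn's lemma, a map $L\to M$ has a maximal extension to a submodule $L_1$ of $L\otimes Q$. If $L_1\ne L\otimes Q$, then the torsion module $(L\otimes Q)/L_1$ contains a copy of $R/P$ with $P$ as above, and the map extends further. So $\Hom_R(L\otimes Q,M)\to\Hom_R(L,M)$ is surjective. Hence $\Hom_R(L,M)$ is h-divisible, and Theorem~\ref{thm:EY}(2) applies.
\end{proof}

We close with the dual of Theorem~\ref{thm:flat}.

\begin{thm}\label{thm:inj}
Let $R$ be a Noetherian ring whose local rings are homomorphic images of Gorenstein rings, and let $n\ge\max\{3,f(R)+1\}$ be an integer. For any $R$-module $M$, the following are equivalent:
\begin{enumerate}[label=(\alph*)]
\item $M$ is injective.
\item $\Hom_R(Q,M)$ is injective over $Q$, and $\Hom_R(I,M)$ is h-divisible for every $n$-generated ideal $I$.
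\item $\Hom_R(Q,M)$ is injective over $Q$, and every map from an $n$-generated ideal to $M$ extends to $R$.
\end{enumerate}
If $R$ is reduced, they are also equivalent to:
\begin{enumerate}
\item[(d)] $\Hom_R(I,M)$ is divisible for every $n$-generated ideal $I$.
\end{enumerate}
If $(R,\m,k)\to S$ is a local homomorphism of Noetherian local rings and $M$ is an Artinian $S$-module, then the equivalences also hold for every integer $n\ge f(\m)+2$.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:EY}(2), (a) implies (b) and (d).

(b) $\implies$ (c): As in the proof of \cite[Theorem 6.2]{EY}, consider
\[
\Hom_R(Q,M)\to\Hom_R(I\otimes Q,M)\to\Hom_R(I,M).
\]
The first map is surjective by injectivity over $Q$, and the second by h-divisibility. The composite factors through $\Hom_R(R,M)$, which gives (c).

(d) $\implies$ (c) for reduced $R$: Every $Q$-module is flat and injective. The modules $I\otimes M^\vee\cong\Hom_R(I,M)^\vee$ are torsion-free, so $M^\vee$ is $n$-flat by Lemma~\ref{lem:basic}(1). Hence $\Ext^1_R(R/I,M)=0$ for every $n$-generated $I$.

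(c) $\implies$ (a): The module $M^\vee$ is $n$-flat. Let $\p$ be a minimal prime. By Lemma~\ref{lem:basic}(2), $(0:_M\p)^\vee=M^\vee/\p M^\vee$ is $n$-flat over $R/\p$, so it is flat by Theorem~\ref{thm:flat}. Thus $(0:_M\p)$ is injective over $R/\p$. In the situation of the last assertion, Theorem~\ref{thm:local}(A) gives $\Ext^1_{R/\p}(k,(0:_M\p))=0$ instead, and the local injectivity criterion \cite[Theorem 6.1]{EY} yields the same conclusion. In both cases, Lemma~\ref{lem:nil}(1) shows that $M$ is injective.
\end{proof}

\begin{rmk*}
Thus Baer's criterion needs only three-generated ideals over a normal homomorphic image of a Gorenstein ring. The same is true over every Gorenstein ring, by Corollary~\ref{cor:gor} applied to $M^\vee$. The Matlis duals of the modules in Examples~\ref{ex:two} and~\ref{ex:f} show that the bound $\max\{3,f(R)+1\}$ is optimal for injectivity as well.
\end{rmk*}

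\end{document}
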